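\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\D{\mathbb D}\def\R{\mathbb R}\def\C{\mathbb C}\def\H{\mathbb H}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\P{\mathbb P}\def\A{\mathbb A}
\def\OC{\mathcal O}\def\KC{\mathcal K}\def\XC{\mathcal X}
\def\dd{\mathbf d}\def\mm{\mathbf m}

\begin{document}

\title[Universality of Betti numbers of nilpotent orbits]{Universality of the Betti numbers of nilpotent orbits in classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
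The Betti numbers of nilpotent orbits in $\mathfrak{so}(p,q)$, $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$ are studied as functions of the sizes of the Jordan blocks, the multiplicities being fixed. Every irreducible projective variety over $\Q$ is shown to occur as an irreducible component of the locus where one Betti number jumps. It follows that the higher Betti numbers are not piecewise quasi-polynomial, and that it is undecidable whether a linear family of orbits contains one with a prescribed Betti number. The same universality is proved for the Betti numbers modulo large primes of nilpotent orbits in $\mathfrak{sl}_n(\R)$, $\mathfrak{sl}_n(\C)$ and $\mathfrak{sl}_n(\H)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Nilpotent orbits in classical Lie algebras are classified by (signed) Young diagrams, and one would like to read their topology off these diagrams. This has been achieved in low degrees. Biswas and Chatterjee \cite{BC} found the second Betti numbers of the complex orbits. Biswas, Chatterjee and Maity \cite{BCM1} found the first and second Betti numbers for the classical real forms; for the exceptional forms see \cite{CM}. Apart from cases of small rank, the formulas in \cite{BCM1} involve only the parities, signs and multiplicities of the rows. The same authors later identified a compact homogeneous deformation retract of each classical orbit \cite{BCM2}, and described the third and fourth cohomology groups of homogeneous spaces \cite{BCM3}. In all degrees, there are results for special orbits: Juteau \cite{Ju} computed the integral cohomology of the minimal complex orbit, and Crooks \cite{Cr} the torus-equivariant cohomology of the minimal and regular ones.

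These works lead to the question of how the Betti number $b_k$ depends on the diagram for general $k$. For a single orbit, $b_k$ can be computed by linear algebra, using a theorem of Cartan. We show that its dependence on the lengths of the rows can nevertheless involve an arbitrary algebraic variety.

\subsection{Description of the results}
Let $\D$ be $\R$, $\C$ or $\H$. Let $\dd=(d_0,\dots,d_s)$ consist of distinct odd integers $\ge3$, and let $\mm=(m_0,\dots,m_s)$ consist of odd positive integers. We denote by $\OC(\dd,\mm)$ a nilpotent orbit with $m_i$ Jordan blocks of size $d_i$, each of signature $(\frac{d_i+1}2,\frac{d_i-1}2)$; see \S\ref{orbits}. It lies in $\mathfrak{so}(p,q)$, $\mathfrak{su}(p,q)$ or $\mathfrak{sp}(p,q)$ respectively, where $p$ and $q$ are determined by $\dd$ and $\mm$.

Fix $k$ and $\mm$, with $m_0>2k+2$. By Proposition \ref{model}, $b_k(\OC(\dd,\mm))$ is the value at $[d_1-d_0:\dots:d_s-d_0]$ of a natural upper semicontinuous function $\beta_k$ on $\P^{s-1}_\Q$. We call the closed sets $\{\beta_k\ge c\}$ the \emph{jump loci} of $b_k$.

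\begin{theorem}\label{main}
Let $\XC$ be an irreducible projective variety over $\Q$. There is a closed embedding $\XC\subset\P^{s-1}_\Q$ such that, for all sufficiently large $k$ and for $\mm=(m_0,23,\dots,23)$ with $m_0>2k+2$, the variety $\XC$ is an irreducible component of a jump locus of $b_k$.

More precisely, there are an integer $c$ and a homogeneous polynomial $\delta\in\Z[w_1,\dots,w_s]$, not identically zero on $\XC$, such that whenever $\delta(d_1-d_0,\dots,d_s-d_0)\neq0$,
$$
b_k(\OC(\dd,\mm))\ \begin{cases}=c&\text{if }[d_1-d_0:\dots:d_s-d_0]\in\XC,\\ <c&\text{otherwise.}\end{cases}
$$
Every rational point of $\P^{s-1}$ with $\delta\ne0$ arises from some $\dd$.
\end{theorem}

In suitable linear families of diagrams the condition $\delta\neq0$ holds automatically. Here $\N=\{0,1,2,\dots\}$.

\begin{theorem}\label{linear}
Let $f\in\Z[t_1,\dots,t_a]$ be non-constant. There are $k$, $c$, $\mm$, monomials $\mu_{a+1},\dots,\mu_b$ in $t_1,\dots,t_a$, and an affine-linear map $t\mapsto\dd(t)$ with integer coefficients, such that $\OC(\dd(t),\mm)$ is defined for every $t\in\N^b$ and
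$$b_k(\OC(\dd(t),\mm))\le c .$$
Equality holds if and only if $f(t_1,\dots,t_a)=0$ and $t_j=\mu_j(t_1,\dots,t_a)$ for all $j>a$.
\end{theorem}

\begin{corollary}\label{undecidable}
Every recursively enumerable subset of $\N$ is of the form
$$\{t_1\ \mid\ b_k(\OC(\dd(t),\mm))=c\ \text{ for some } t_2,\dots,t_b\in\N\}$$
for such a family. In particular, for a certain fixed family no algorithm decides membership in this set. For the corresponding $k$ and $\mm$, the function $\dd\mapsto b_k(\OC(\dd,\mm))$ is not piecewise quasi-polynomial.
\end{corollary}

Here \emph{piecewise quasi-polynomial} means polynomial on each of finitely many pieces defined by linear inequalities and congruences.

With finite coefficients the same phenomenon appears in $\mathfrak{sl}_n(\C)$, where orbits are just partitions.

\begin{theorem}\label{torsion}
Let $\XC\subset\P^{s-1}$, $k$, $c$, $\delta$ be as constructed for Theorem \ref{main}. The following holds for all sufficiently large primes $\ell$. Let $\OC\subset\mathfrak{sl}_n(\D)$, $n>k+1$, be a nilpotent orbit with partition $[d_1^{23},\dots,d_s^{23}]$, and suppose that $\ell\nmid\delta(d_1,\dots,d_s)$. Then
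$$\dim H^k(\OC,\F_\ell)\le c,$$
with equality if and only if $[d_1:\dots:d_s]$ lies on $\XC$ modulo $\ell$.
\end{theorem}

The rational Betti number $b_k$ is the same for all these orbits, so Theorem \ref{torsion} is a statement about torsion in integral cohomology.

The degrees $k$ provided by the proof are large, and we have not tried to minimize them. Remark \ref{example} gives an explicit family in $\mathfrak{su}(p,q)$ in which $b_{397}$ jumps along a smooth conic.

\subsection{The difficulties and the strategy}
The models for these statements are the universality theorems of Mn\"ev \cite{Mn}, Belkale and Brosnan \cite{BB}, and Vakil \cite{Va}. From them we take the idea of assembling a variety out of a few elementary relations. Computing Betti numbers of general elliptic spaces is known to be NP-hard \cite{GL} (see also \cite{Am}), but there the differential of the Sullivan model can be designed at will. For a nilpotent orbit the differential is prescribed, and all the rows interact with each other.

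We first use one block of large multiplicity to identify $H^k$ with the Koszul homology of weighted power sums $\sum_ew_ex_e^j$, with weights of either sign. The subalgebras generated by such sums are studied in \cite{BCES} and \cite{ER}, where subsets of total weight zero already play a role. Here we need the ideal that they generate.

Two difficulties remain. The first is to find any non-linear condition on the weights which this ideal detects. We obtain one from an explicit formula for the socle of a complete intersection (Lemma \ref{socle}). This formula uses iterated constant terms, as in the theory of the Jeffrey--Kirwan residue \cite{BV}. The second difficulty is to impose many conditions in a single orbit, whose cohomology is far too large to compute. For this we show that, in a deformation with constant Hilbert function, every subsystem of weight zero keeps both its weight and its own Hilbert function (Lemma \ref{persist}).

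\subsection{Organization of the paper}
Section \ref{notation} contains background material, and Section \ref{sec-model} the Koszul model. The non-linear condition is constructed in Section \ref{sec-conic}. Universality for the model is proved in Section \ref{sec-jump}, and the theorems above are deduced in Section \ref{sec-proofs}. One elementary identity is left to the Appendix.

\section{Notation and background}\label{notation}

The Hilbert series of a graded vector space $B$ is denoted by $h(B;t)$. Set $[n]!_t:=\prod_{j=1}^n(1-t^j)/(1-t)$. The identity component of a Lie group $G$ is $G^\circ$.

\subsection{The orbits and their homotopy types}\label{orbits}
Let ${\rm U}_m(\D)$ be ${\rm O}(m)$, ${\rm U}(m)$ or ${\rm Sp}(m)$ for $\D=\R,\C,\H$ respectively. Let $V_d$ be the irreducible real $\mathfrak{sl}_2(\R)$-module of dimension $d$. For odd $d$ it has an invariant symmetric form of signature $(\frac{d+1}2,\frac{d-1}2)$. Together with the standard positive definite forms on the $\D^{m_i}$, this defines a form on
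$$V=\bigoplus_iV_{d_i}\otimes_\R\D^{m_i},$$
of signature $(p,q)$, say. Let $G$ be the identity component of its isometry group. Then $\OC(\dd,\mm)$ is the $G$-orbit of the image of the standard nilpotent element of $\mathfrak{sl}_2(\R)$.

The centralizer of $\mathfrak{sl}_2(\R)$ in $G$ is $K=G\cap\prod_i{\rm U}_{m_i}(\D)$. It is contained in the maximal compact subgroup $M={\rm U}_p(\D)^\circ\times{\rm U}_q(\D)^\circ$, the $i$-th factor being embedded diagonally $\frac{d_i+1}2$ times in the first factor and $\frac{d_i-1}2$ times in the second. The orbit is homotopy equivalent to $M/K$; see \cite[Lemma 4.4]{BCM1} and \cite[Theorem 2.3]{BCM2}.

Likewise, an orbit in $\mathfrak{sl}_n(\D)$ with partition $[d_1^{m_1},\dots,d_s^{m_s}]$ is homotopy equivalent to $M/K$, where $M={\rm U}_n(\D)^\circ$ and $K=M\cap\prod_i{\rm U}_{m_i}(\D)$, the $i$-th factor being embedded $d_i$ times. Multiplicities will always be odd.

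\subsection{Cohomology of compact homogeneous spaces}
The following theorem is due to Cartan in characteristic zero.

\begin{theorem}[{\cite[Theorem A]{GM}; see also \cite[Theorem 1.2]{Fr}}]\label{tor}
Let $K\subset M$ be compact connected Lie groups, and let $F$ be a field. If $H^*(BM,F)$ and $H^*(BK,F)$ are polynomial algebras on generators of even degree, then, as graded vector spaces,
$$H^*(M/K,F)\simeq{\rm Tor}_{H^*(BM,F)}(F,H^*(BK,F)).$$
\end{theorem}

\subsection{Weighted power sums}
Let $A$ be a commutative ring, and let $E$ be a finite set with \emph{weights} $w_e\in A$ and variables $x_e$, $e\in E$. For $E'\subset E$ put
$$P_j(E'):=\sum_{e\in E'}w_ex_e^j,\qquad w(E'):=P_0(E'),\qquad I(E'):=(P_j(E')\mid j\ge1).$$

\begin{lemma}\label{basic}
Let $N=\#E$.
\begin{enumerate}
\item $I(E)$ is generated by $P_1(E),\dots,P_N(E)$.
\item Let $A$ be a field. A point $(x_e)$ is a zero of $I(E)$ if and only if $\{e\mid x_e=y\}$ has weight zero for every $y\ne0$. If no non-empty subset has weight zero, then $P_1(E),\dots,P_N(E)$ is a regular sequence, and the quotient has Hilbert series $[N]!_t$.
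\item Suppose that $w(E)=0$. Then the sums $\sum_ew_e(x_e+y)^j$, $j\geq1$, generate $I(E)$ for any $y\in A[x]$. In particular, for $o\in E$, the ideal $I(E)$ is generated by $N-1$ forms in the differences $x_e-x_o$, of degrees $1,\dots,N-1$.
\item Let $E=E'\sqcup E''$. After inverting all $x_e$ and $x_e-x_{e''}$ with $e\in E'$ and $e''\in E''$, we have $I(E)=(w(E'))+I(E')+I(E'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $P_j(E)$ satisfies the linear recurrence with characteristic polynomial $\prod_e(T-x_e)$, which gives (1). The first claim of (2) follows from the Vandermonde determinant. Under the additional hypothesis the origin is the only zero over the algebraic closure, which gives the second. Statement (3) follows from the binomial theorem and (1).

In (4), the monic polynomials $g'=\prod_{E'}(T-x_e)$ and $g''=T\prod_{E''}(T-x_e)$ have invertible resultant. Hence some multiple $g$ of $g''$ is congruent to $1$ modulo $g'$. As $g$ has no constant term, $P_j(E')=\sum_{e\in E}w_ex_e^jg(x_e)$ lies in $I(E)$ for all $j\geq0$. This proves one inclusion, and the other is clear.
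\end{proof}

\section{A Koszul model for the cohomology of the orbits}\label{sec-model}

Put $\nu=2$ if $\D=\C$, and $\nu=4$ otherwise. Let $r_i$ be the rank of ${\rm U}_{m_i}(\D)$; it is $(m_i-1)/2$ if $\D=\R$, and $m_i$ otherwise. Let
$$E=\{(i,\alpha)\mid 1\le i\le s,\ 1\le\alpha\le r_i\},\qquad N=\#E.$$
Given a field $F$ and $w\in F^s$, assign the weight $w_i$ to $(i,\alpha)$. Let $R\subset F[x_e\mid e\in E]$ be the ring of polynomials which are symmetric in each of the $s$ groups of variables. The polynomial ring is a free $R$-module. Consider the complex
$$\KC(w):=R\otimes\Lambda(y_1,y_2,\dots),\qquad dy_j=P_j(E),$$
where $x_e$ has cohomological degree $\nu$ and $y_j$ has cohomological degree $\nu j-1$. Set $\beta_k(w):=\dim_FH^k(\KC(w))$. This number is unchanged when $w$ is multiplied by a non-zero scalar.

\begin{proposition}\label{model}
Let $k\ge1$.
\begin{enumerate}
\item If $m_0>2k+2$, then $b_k(\OC(\dd,\mm))=\beta_k(d_1-d_0,\dots,d_s-d_0)$, computed over $\Q$.
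\item Let $\OC\subset\mathfrak{sl}_n(\D)$, $n>k+1$, have partition $[d_1^{m_1},\dots,d_s^{m_s}]$. If $F$ has characteristic $0$ or $>k+1$, then $\dim H^k(\OC,F)=\beta_k(d_1,\dots,d_s)$, computed over $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ and $K$ be as in \S\ref{orbits}. The group $K$ is connected unless $\D=\R$. In that case it is the direct product of $K^\circ$ and a finite $2$-group, because the $m_i$ are odd. So $BK^\circ\to BK$ is an isomorphism on $F$-cohomology. Since $M$ is connected, comparison of the Serre spectral sequences with fibre $M$ shows the same for $M/K^\circ\to M/K$. By Theorem \ref{tor}, the cohomology of the orbit is therefore that of the Koszul complex over $H^*(BK^\circ)$ of the polynomial generators of $H^*(BM)$.

Polynomial generators of degree $>k+1$, in either ring, do not affect $H^k$, and we discard them. Let $\pi_j\in H^{\nu j}(B{\rm U}_m(\D)^\circ)$ be the $j$-th power sum of the Chern roots if $\D=\C$, and of the squares of the standard coordinates on the maximal torus otherwise. These classes are additive under direct sums. If $m>k+1$, they freely generate the cohomology in degrees $\le k+1$. Write $\pi_{j,i}$ for the class coming from the $i$-th factor of $K^\circ$. The factors with $i\ge1$ contribute the ring $R$, and $P_j(E)=\sum_{i\geq1}w_i\pi_{j,i}$.

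In case (2), $\pi_j$ restricts to $\sum_id_i\pi_{j,i}$, which proves the claim.

In case (1) we have $p,q\ge m_0$. So there are two exterior generators $y_j^\pm$ for each $j$ with $\nu j\le k+1$, and $dy_j^\pm=\sum_{i\ge0}\frac{d_i\pm1}2\pi_{j,i}$. Replace them by
$$y'_j=y_j^+-y_j^-,\qquad y_j=(d_0+1)y_j^--(d_0-1)y_j^+.$$
Then $dy'_j=\sum_{i\ge0}\pi_{j,i}$ and $dy_j=\sum_{i\geq1}(d_i-d_0)\pi_{j,i}$. We may use the $dy'_j$ as polynomial generators in place of the $\pi_{j,0}$. The $y'_j$ and $dy_j'$ then generate an acyclic tensor factor, and the remaining factor computes $H^k(\KC(w))$ for $w_i=d_i-d_0$.
\end{proof}

Let $h_{i,j}(w)$ be the dimension of the part of polynomial degree $j$ of the $i$-th Koszul homology of $P_1(E),\dots,P_N(E)$ over $R$. (In this grading $x_e$ has degree $1$ and $y_j$ has degree $j$.) The recurrence used in Lemma \ref{basic}(1) has coefficients in $R$. Hence each $y_j$ with $j>N$ can be changed into a cocycle by adding an $R$-linear combination of the preceding ones. It follows that
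\begin{equation}\label{sum}
\beta_k(w)=\sum_{i=0}^N\sum_{j\ge0}\lambda_{k-\nu j+i}\,h_{i,j}(w),
\end{equation}
where $\lambda_n$ is the dimension of $\Lambda(y_{N+1},y_{N+2},\dots)$ in cohomological degree $n$. The sum is finite. Products of at most four generators show that $\lambda_n>0$ for all large $n$.

\section{A jump along a conic}\label{sec-conic}

In this section $F$ is a field of characteristic zero.

\subsection{The socle of the complete intersection}
Let $E=\{1,\dots,r\}$, $r\geq2$, and assume that no non-empty subset has weight zero. By Lemma \ref{basic}(2), the ring $B=F[x]/I(E)$ has top degree $\binom r2$, and it is one-dimensional in this degree.

Let $\Delta=\prod_{i<j}(x_i-x_j)$ and $\sigma\in S_r$. Expand each element of $F[x][\Delta^{-1}]$ as an iterated Laurent series by the rule
$$(x_{\sigma(i)}-x_{\sigma(j)})^{-1}=\sum_{n\ge0}x_{\sigma(j)}^n\,x_{\sigma(i)}^{-n-1}\qquad(i<j),$$
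and let ${\rm CT}_\sigma$ denote the constant term. Put $s_j(\sigma)=w_{\sigma(1)}+\dots+w_{\sigma(j)}$.

\begin{lemma}\label{socle}
A form $g$ of degree $\binom r2$ lies in $I(E)$ if and only if
$$\Phi(g):=\sum_{\sigma\in S_r}\frac{{\rm CT}_\sigma(g/\Delta)}{s_1(\sigma)\cdots s_r(\sigma)}=0 .$$
In particular, $x_1^{\binom r2}\in I(E)$ if and only if
$$\sum_{\sigma(1)=1}\frac{{\rm sgn}(\sigma)}{s_1(\sigma)\cdots s_r(\sigma)}=0.$$
\end{lemma}

\begin{proof}
By induction on $r$ we have $\Phi(\Delta)=1/(w_1\cdots w_r)\ne0$. So for the first claim it suffices to show that $\Phi(gP_n(E))=0$ for every polynomial $g$ and all $n\ge1$. Summation by parts gives
$$P_n(E)=\sum_{j=1}^rs_j(\sigma)\big(x_{\sigma(j)}^n-x_{\sigma(j+1)}^n\big),\qquad x_{\sigma(r+1)}:=0.$$
Therefore
$$\Phi(gP_n(E))=\sum_{j=1}^r\sum_\sigma\frac{{\rm CT}_\sigma\big(g\,(x_{\sigma(j)}^n-x_{\sigma(j+1)}^n)/\Delta\big)}{\prod_{i\ne j}s_i(\sigma)} .$$
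The terms with $j=r$ vanish, since only positive powers of $x_{\sigma(r)}$ occur in the expansion. For $j<r$, pair $\sigma$ with $\sigma'=\sigma\circ(j\ \,j{+}1)$. The two denominators agree, and the two rational functions are negatives of each other. They have no pole along $x_{\sigma(j)}=x_{\sigma(j+1)}$, so the rules for $\sigma$ and $\sigma'$ expand them in the same way. Hence the two terms cancel.

Now let $g=x_1^{\binom r2}$. If $\sigma(1)\neq1$, then only negative powers of $x_{\sigma(1)}$ occur in $g/\Delta$, so the constant term is zero. If $\sigma(1)=1$, the constant term is ${\rm sgn}(\sigma)\kappa$, where $\kappa={\rm CT}_{\rm id}(g/\Delta)$. All contributions to $\kappa$ are positive, and there is at least one: take $n=r-j$ in $(x_1-x_j)^{-1}$, and $n=0$ in all the other factors. Thus $\kappa\neq0$, and the second claim follows.
\end{proof}

\subsection{A system of twenty-six weights}
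For $a=(a_1,a_2,a_3)\in F^3$ put
$$W=2a_1+2a_2+6a_3,\qquad u=a_1+a_2-3a_3 .$$
Let $\Sigma(a)=E_1\sqcup E_2\sqcup E_3\sqcup E_4$ be the following weighted set:
\begin{itemize}
\item $E_1$ has four elements, with weights $2a_1,\ 2a_2,\ 2a_3,\ 4a_3$;
\item $E_2$ has two elements, with weights $u$ and $-u-W$;
\item $E_3$ has nine elements, each of weight $-W/9$;
\item $E_4$ has eleven elements, each of weight $W/11$.
\end{itemize}
The four parts have total weights $W,-W,-W,W$.

Regard the weights as linear forms in $a$. The subsets of $E_1\cup E_2$ whose weight is a multiple of $W$ are $\emptyset$, $E_1$, $E_2$, $E_1\cup E_2$, the subset with weights $\{u,2a_3,4a_3\}$, and its complement. The last two have weights $\pm W/2$. A subset of $E_3\cup E_4$ has weight $(j/11-i/9)W$. This is never $\pm W/2$, and it is an integer multiple of $W$ only if $i\in\{0,9\}$ and $j\in\{0,11\}$. Hence the proper non-empty subsets of $\Sigma(a)$ whose weight vanishes identically are
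\begin{equation}\label{four}
E_1\cup E_2,\quad E_3\cup E_4,\quad E_1\cup E_3,\quad E_2\cup E_4 .
\end{equation}
Call $a$ \emph{admissible} if no other proper non-empty subset has weight zero, the eight weights listed above are distinct, and $a_1+a_2\notin\{0,\pm a_3\}$. Admissibility is thus the non-vanishing of a product $\Pi(a)$ of non-zero rational linear forms. Set
$$Q(a):=44(a_1+a_2)^2+9a_3^2-5(a_1-a_2)^2 .$$

\begin{proposition}\label{conic}
For admissible $a$, the Hilbert series of $F[x]/I(\Sigma(a))$ is one fixed series when $Q(a)\ne0$, and a different fixed series when $Q(a)=0$. These two series do not depend on $F$.
\end{proposition}

\begin{proof}
We may assume that $F$ is algebraically closed. Set the variable of weight $-u-W$ equal to zero; by Lemma \ref{basic}(3) this multiplies the Hilbert series by $1-t$. Let $z$ be the variable of weight $u$. Let $S$ be the polynomial ring in the $25$ remaining variables, and let $I=(P_1,\dots,P_{25})\subset S$ be the image of $I(\Sigma(a))$. Consider the ideals of $S$
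$$I_1=I(E_1\cup E_2)+I(E_3\cup E_4),\qquad I_2=I(E_1\cup E_3)+I(E_2\cup E_4).$$

\emph{Step 1: reduction to a ring of finite length.}
By \eqref{four} and Lemma \ref{basic}(2), the zero set of $I$ consists of two lines, namely the zero sets of $I_1$ and $I_2$. By Lemma \ref{basic}(3), each $I_i$ is generated by $24$ forms of fixed degrees, so it is a complete intersection. By Lemma \ref{basic}(4), $I$ agrees with $I_i$ near each non-zero point of the $i$-th line. Thus $(I_1\cap I_2)/I$ and $T:=S/(I_1+I_2)$ have finite length. In particular, ${\rm Ext}_S^{24}(S/I,S)={\rm Ext}_S^{24}(S/(I_1\cap I_2),S)$. The sequence
$$0\to S/(I_1\cap I_2)\to S/I_1\oplus S/I_2\to T\to0$$
now gives an exact sequence
$$0\to\bigoplus_{i=1}^2{\rm Ext}_S^{24}(S/I_i,S)\to{\rm Ext}_S^{24}(S/I,S)\to{\rm Ext}_S^{25}(T,S)\to0 .$$
The Hilbert series of the first term does not depend on $a$. That of the last term is $t^{-25}h(T;t^{-1})$.

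The ideal $I$ has grade $24$ and $25$ generators, whose degrees add up to $325$. By \cite[Theorem 1.6.16]{BH}, their Koszul homology consists of $H_0=S/I$ and $H_1\simeq{\rm Ext}^{24}_S(S/I,S)(-325)$. The Euler characteristic gives $h(H_0;t)-h(H_1;t)=[25]!_t$. Consequently,
\begin{equation}\label{dual}
h(S/I;t)=h_0(t)+t^{300}\,h(T;t^{-1}),
\end{equation}
with $h_0$ independent of $a$ and $F$.

\emph{Step 2: the structure of $T$.}
The ideal $I_1+I_2$ is generated by
$$P_j(E_1)+uz^j,\qquad P_j(E_3)-uz^j,\qquad P_j(E_4)+uz^j\qquad(j\ge1).$$
The first family defines the ring $B$ of Lemma \ref{socle}, for $r=5$ and the weights $u,2a_1,2a_2,2a_3,4a_3$. Exponentiating generating series, the other two families become the identities
$$\prod_{e\in E_3}(1-x_et)=(1-zt)^{\gamma},\qquad \prod_{e\in E_4}(1-x_et)=(1-zt)^{\gamma'},$$
where $\gamma=-9u/W$ and $\gamma'=-11u/W$. These prescribe the elementary symmetric functions of the variables of $E_3$ and of $E_4$. They also impose $\binom\gamma jz^j=0$ for $j\ge10$, and $\binom{\gamma'}jz^j=0$ for $j\geq12$.

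If $\gamma=i\in\{0,\dots,9\}$, then $E_1$, the element of weight $u$, and $9-i$ elements of $E_3$ would form a subset of weight zero. This is excluded, so $\binom\gamma{10}\neq0$. Hence $T$ is a free module over $B/(z^{10})$, and
\begin{equation}\label{T}
h(T;t)=[9]!_t\,[11]!_t\,\big([5]!_t-\varepsilon t^{10}\big),
\end{equation}
where $\varepsilon=0$ if $z^{10}=0$ in $B$, and $\varepsilon=1$ otherwise.

\emph{Step 3: the vanishing of $z^{10}$.}
By Lemma \ref{socle}, $\varepsilon=0$ if and only if the sum $\Theta$ of Lemma A in the Appendix vanishes at $w=(2a_1,2a_2,2a_3,4a_3)$. In the notation of that lemma, $v=4(a_1+a_2)\ne0$, and direct substitution gives
$$\Psi(v,w)=16\big((a_1+a_2)^2-a_3^2\big)\,Q(a).$$
As $a$ is admissible, $\varepsilon=0$ if and only if $Q(a)=0$. The proposition follows from \eqref{dual} and \eqref{T}.
\end{proof}

\begin{remark}\label{example}
Let $\D=\C$ and $\mm=(m_0,1,1,1,1,1,9,11)$ with $m_0>796$. For admissible $a\in\Z^3$ and large odd $d_0$, define $\dd$ by
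$$(d_1-d_0,\dots,d_7-d_0)=198\,(2a_1,\,2a_2,\,2a_3,\,4a_3,\,u,\,-W/9,\,W/11).$$
Passing from $S$ to $R$ divides Hilbert series by $[9]!_t[11]!_t$, a palindromic polynomial of degree $91$. So by \eqref{dual} and \eqref{T}, only $h_{0,199}$ and $h_{1,199}$ depend on $a$. It follows that $b_k(\OC(\dd,\mm))$ is constant for $k\le396$, whereas $b_{397}$ goes up by one exactly when $Q(a)=0$.
\end{remark}

\section{Jump loci of the Koszul model}\label{sec-jump}

\subsection{Subsystems in a flat family}

\begin{lemma}\label{persist}
Let $(A,\mathfrak m)$ be a noetherian local ring, and let $E$ be a finite set with weights in $A$. Suppose that $C=A[x_e\mid e\in E]/I(E)$ is flat over $A$. Let $E'\subset E$ satisfy $w(E')\in\mathfrak m$. Then $w(E')=0$, and every graded piece of $C'=A[x_e\mid e\in E']/I(E')$ is a free $A$-module.
\end{lemma}

\begin{proof}
Let $E''=E\setminus E'$, and define $C''$ in the same way as $C'$. Let $\mathfrak M$ be the maximal ideal generated by $\mathfrak m$, the $x_e-1$ for $e\in E'$, and the $x_e$ for $e\in E''$. It contains $I(E)$, because $w(E')\in\mathfrak m$. The homomorphism $A\to C_{\mathfrak M}$ is flat and local, hence injective. By Lemma \ref{basic}(4) it kills $w(E')$. Thus $w(E')=0$, and the same lemma gives $C_{\mathfrak M}=(C'\otimes_AC'')_{\mathfrak M}$.

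By Lemma \ref{basic}(3), translating all variables of $E'$ by $1$ is an automorphism of $C'\otimes_AC''$. Hence the localization of this ring at $(\mathfrak m,\,x_e\mid e\in E)$ is also flat over $A$. The graded $(A/\mathfrak m)[x]$-module ${\rm Tor}_1^A(C'\otimes_AC'',A/\mathfrak m)$ therefore vanishes after localization at the origin, and so it is zero. The graded pieces of $C'\otimes_AC''$ are finitely generated over $A$, so they are free. Finally, $C'$ is a graded direct summand, since the degree zero part of $C''$ is $A$.
\end{proof}

\subsection{The embedding}\label{embedding}
Let $\XC$ be an irreducible projective variety over $\Q$. After a Veronese embedding we may assume that $\XC\subset\P^n$ is the common zero set of the quadrics containing it. Let $\widehat\XC$ be its affine cone. Let $\Gamma$ be the $\Q$-vector space of restrictions of quadratic forms to $\widehat\XC$.

The form $Q$ is non-degenerate, and $Q(6,-3,1)=0$. So there is $\psi\in{\rm GL}_3(\Q)$ such that $Q(\psi(\xi_0,\xi_1,\xi_2))$ is a non-zero multiple of $\xi_0\xi_2-\xi_1^2$. For rational linear forms $l,l'$ in $n+1$ variables, put
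$$a(l,l'):=\psi(l^2,\,ll',\,l'^2)\in\Gamma^3 .$$
Then $Q(a(l,l'))=0$. The binary form $\Pi(\psi(y^2,yy',y'^2))$ is not zero, since a smooth conic lies on no line. Evaluating at one non-zero geometric point of $\widehat\XC$ shows that $a(l,l')$ is admissible, over the function field of $\widehat\XC$, for a Zariski dense set of pairs $(l,l')$.

A symmetric bilinear form $\langle\cdot,\cdot\rangle$ on the space of linear forms has rank at most one if and only if all the Gram determinants
\begin{equation}\label{gram}
\langle l,l\rangle\langle l',l'\rangle-\langle l,l'\rangle^2
\end{equation}
vanish. As functions of the bilinear form, these span a finite dimensional space, and any Zariski dense set of pairs spans the same space. So we can fix a finite set $L$ of pairs whose Gram determinants span it, with $a(l,l')$ admissible for all $(l,l')\in L$.

Choose a basis of $\Gamma$ in which all weights of the systems $\Sigma(a(l,l'))$, $(l,l')\in L$, have integer coordinates. Let $C_0\ge1$ bound their absolute values. Let
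$$\Omega=\{\omega_1,\dots,\omega_s\}\subset\Gamma$$
be the set of all non-zero vectors with integer coordinates in $[-C_0,C_0]$. As $\Omega$ spans $\Gamma$, the map $\omega=(\omega_1,\dots,\omega_s)$ defines a closed embedding $\XC\subset\P^{s-1}$. Let $Y\subset\A^s_\Q$ be the affine cone over its image, and let $\eta$ be the generic point of $Y$.

\subsection{Universality}
From now on $m_1=\dots=m_s=23$, so that all $r_i\geq11$. Each $h_{i,j}$ is the dimension of the homology of a complex of matrices with entries linear in $w$. It is therefore an upper semicontinuous function on the scheme $\A_\Q^s$, invariant under scaling. Define the closed cone
$$Z:=\{w\in\A^s_\Q\ \mid\ h_{0,j}(w)\ge h_{0,j}(\eta)\text{ for all }j\}.$$

\begin{proposition}\label{component}
$Y$ is an irreducible component of $Z$.
\end{proposition}

\begin{proof}
By semicontinuity, $Y\subset Z$. Let $Y'$ be an irreducible closed subvariety with $Y\subset Y'\subset Z$, and let $A$ be its local ring at $\eta$. By semicontinuity and the definition of $Z$, each $h_{0,j}$ has the same value at the generic point and at the closed point of ${\rm Spec}\,A$. So the graded pieces of $R/(P_1,\dots,P_N)$, formed over the local domain $A$, are free. Since $A[x]$ is free over $R$, the ring $A[x]/I(E)$ is flat over $A$, and Lemma \ref{persist} applies.

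For $\alpha=\omega_i\in\Omega$, write $w_\alpha\in A$ for the $i$-th coordinate function. Its residue at $\eta$ is $\alpha$. Relations $\alpha+\alpha'=0$ and $\alpha+\alpha'+\alpha''=0$ in $\Omega$, repetitions allowed, give subsets of $E$ of weight zero at $\eta$. By Lemma \ref{persist}, they also hold among the $w_\alpha$. Induction on the sum of the absolute values of the coordinates of $\alpha$ now shows that $\alpha\mapsto w_\alpha$ is the restriction of a linear map $\varphi\colon\Gamma\to A$. Set $\langle l,l'\rangle:=\varphi(ll')$.

Let $(l,l')\in L$ and $a=a(l,l')$. The eight distinct weights of $\Sigma(a)$ belong to $\Omega$, and all $r_i\geq11$. So $E$ has a subset $E'$ which is $\Sigma(\varphi(a))$ over $A$, and $\Sigma(a)$ at $\eta$. The triple $\varphi(a)$ is admissible because its residue $a$ is. By Lemma \ref{persist}, the two systems have the same Hilbert series. As $Q(a)=0$, Proposition \ref{conic} gives $Q(\varphi(a))=0$. This says that \eqref{gram} vanishes.

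By the choice of $L$, the form $\langle\cdot,\cdot\rangle$ has rank at most one. Thus, on quadratic forms, $\varphi$ is evaluation at a vector $\xi$ defined over an algebraic closure of the fraction field of $A$. The quadrics containing $\XC$ are zero in $\Gamma$, so they vanish at $\xi$. Hence $\xi\in\widehat\XC$, and the generic point $\omega(\xi)$ of $Y'$ lies in $Y$. Therefore $Y'=Y$.
\end{proof}

Fix equations for $Y$ with integer coefficients.

\begin{theorem}\label{algebraic}
For every sufficiently large $k$ there are an integer $c$ and a homogeneous $\delta\in\Z[w_1,\dots,w_s]$ with the following properties. The polynomial $\delta$ is not identically zero on $Y$, and it is divisible by all $w_i$ and all $w_i-w_j$, $i\neq j$. If $F$ has characteristic zero or sufficiently large characteristic, and $w\in F^s$ satisfies $\delta(w)\ne0$, then $\beta_k(w)\le c$, with equality if and only if $w\in Y(F)$.
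\end{theorem}

\begin{proof}
By noetherianity, $Z$ is already defined by the conditions with $j\le j_0$, for some $j_0$. For all large $k$, each of $h_{0,0},\dots,h_{0,j_0}$ has a positive coefficient in \eqref{sum}. Fix such a $k$, and put $c=\beta_k(\eta)$.

Consider the union of the following closed cones: the components of $Z$ other than $Y$; the loci $\{h_{i,j}>h_{i,j}(\eta)\}$, for the finitely many $(i,j)$ occurring in \eqref{sum}; and the hyperplanes $w_i=0$ and $w_i=w_j$. None of them contains $\eta$. For the first kind this is Proposition \ref{component}, and for the last it holds because the $\omega_i$ are distinct and non-zero. Choose a homogeneous $\delta$ which vanishes on this union but not at $\eta$.

Let $F$ have characteristic zero, and let $\delta(w)\ne0$. Every term of \eqref{sum} is then at most its value at $\eta$. If $w\in Y$, semicontinuity gives the reverse inequalities, so $\beta_k(w)=c$. If $w\notin Y$, then $w\notin Z$. So $h_{0,j}(w)<h_{0,j}(\eta)$ for some $j\le j_0$, and $\beta_k(w)<c$.

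The assertion just proved concerns the vanishing of finitely many integer polynomials in $w$: the polynomial $\delta$, the equations of $Y$, and the minors of the two differentials of $\KC(w)$ adjacent to degree $k$. It holds over $\overline\Q$. By the Nullstellensatz it therefore holds in all but finitely many characteristics.
\end{proof}

\section{Betti numbers of nilpotent orbits}\label{sec-proofs}

\subsection{Orbits in \texorpdfstring{$\mathfrak{so}(p,q)$, $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$}{so(p,q), su(p,q) and sp(p,q)}}

\begin{proof}[Proof of Theorem \ref{main}]
Use the embedding of \S\ref{embedding}. By Theorem \ref{algebraic}, the locus $\{\beta_k\ge c\}$ coincides with $\XC$ on the open set $\delta\ne0$, which meets $\XC$. So $\XC$ is one of its irreducible components. The formula for $b_k$ follows from Proposition \ref{model}(1). Finally, a rational point with $\delta\ne0$ has distinct non-zero integer coordinates $w_i$. It arises from $d_i=d_0+2w_i$ for any large odd $d_0$.
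\end{proof}

\subsection{Linear families of orbits}

\begin{proof}[Proof of Theorem \ref{linear}]
Take one variable $t_\mu$ for each non-constant monomial $\mu$ of degree at most $2\deg f$. The monomials of degree one correspond to $t_1,\dots,t_a$ themselves. For the constant monomial put $t_\mu=1$. Form the symmetric matrix $(t_{\mu\mu'})$ indexed by the monomials of degree at most $\deg f$, with the constant monomial first. Enlarge it by one diagonal block of size one, whose entry is $f$ with each monomial $\mu$ replaced by $t_\mu$.

The resulting matrix $\Xi(t)$ is affine-linear in $t$, and its upper left entry is $1$. It has rank one if and only if $t_\mu=\mu(t_1,\dots,t_a)$ for all $\mu$ and $f(t_1,\dots,t_a)=0$.

Let $n+1$ be the size of $\Xi$, and apply Theorem \ref{algebraic} to $\XC=\P^n$. Regard the quadratic forms $\omega_i$ as linear functions on symmetric matrices, by the rule $\omega_i(\xi\xi^{\rm t})=\omega_i(\xi)$. After a common rescaling they have integer coefficients. The linear map $\omega$ is injective, and a matrix is mapped into $Y$ exactly when it has rank at most one.

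Choose $\xi\in\Z^{n+1}$ with $\delta(\omega(\xi\xi^{\rm t}))\ne0$, and a prime $\ell_0$ not dividing this integer. Let $g$ be an integer matrix with non-zero determinant whose first column is $\xi$ and whose other columns are divisible by $\ell_0$. Put
$$w(t):=\omega\big(g\,\Xi(t)\,g^{\rm t}\big).$$
Then $w(t)\equiv\omega(\xi\xi^{\rm t})\pmod{\ell_0}$, so $\delta(w(t))\neq0$ for every integer vector $t$. In particular, the $w_i(t)$ are distinct and non-zero. Moreover, $w(t)\in Y$ if and only if $\Xi(t)$ has rank one. Set
$$d_0(t)=3+2C_1(1+t_1+\dots+t_b),\qquad d_i(t)=d_0(t)+2w_i(t),$$
where the integer $C_1$ bounds the absolute values of all coefficients of the $w_i(t)$. For $t\in\N^b$ these are distinct odd integers $\ge3$. The theorem follows from Theorem \ref{algebraic} and Proposition \ref{model}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{undecidable}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, every recursively enumerable set is the projection to the first coordinate of the set of zeros in $\N^a$ of a non-constant integer polynomial. This gives the first assertion. The second follows by choosing a set which is not recursive.

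Suppose that $b_k$ were piecewise quasi-polynomial. Then so would be its restriction to the family. By \cite{GS}, a subset of $\N^b$ defined by linear inequalities and congruences is a finite union of sets $v_0+\N v_1+\dots+\N v_j$. A polynomial which is bounded on such a set is constant on it, and $0\le b_k\le c$ on the family. So $\{t\mid b_k=c\}$ would be a finite union of such sets. Its projection would then be recursive, a contradiction.
\end{proof}

\subsection{Orbits in \texorpdfstring{$\mathfrak{sl}_n(\D)$}{sl(n,D)}}

\begin{proof}[Proof of Theorem \ref{torsion}]
Combine Proposition \ref{model}(2) with Theorem \ref{algebraic} for $F=\F_\ell$.
\end{proof}

\begin{remark}
Over $\Q$ the weights $d_i$ are positive, so no non-empty subset has weight zero. By Lemma \ref{basic}(2), the numbers $h_{i,j}$ do not depend on the $d_i$. Hence neither does $b_k(\OC)$, as long as $n>k+1$. The variation in Theorem \ref{torsion} thus comes entirely from the $\ell$-torsion of $H^k(\OC,\Z)$ and $H^{k+1}(\OC,\Z)$.
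\end{remark}

\section*{Appendix. An alternating sum in four variables}

For $w=(w_1,\dots,w_4)$ and $J\subset\{1,2,3,4\}$, write $w_J=\sum_{i\in J}w_i$. Put $v=2u+w_1+\dots+w_4$, and
$$\Theta=\sum_{\sigma\in S_4}\frac{{\rm sgn}(\sigma)}{\prod_{j=1}^3(u+w_{\sigma(1)}+\dots+w_{\sigma(j)})},$$
$$\Psi(v,w)=\Big(\sum_iw_i^2-v^2\Big)^2-2\Big(\sum_iw_i^4-v^4\Big).$$

\begin{lemmaA}
With $J$ running over the $14$ proper non-empty subsets,
$$\Theta\cdot\prod_J(u+w_J)=\tfrac18\;v\,\Psi(v,w)\prod_{i<j}(w_j-w_i).$$
\end{lemmaA}

\begin{proof}
The left side is a form of degree $11$ in $(v,w)$ which is alternating in $w$. Replacing $v$ by $-v$ turns $u+w_J$ into $-(u+w_{J^c})$. Since reversing the order of four letters is an even permutation, the left side is odd in $v$. So it equals $v\,\Psi'\prod_{i<j}(w_j-w_i)$, where $\Psi'$ is a quartic form, even in $v$ and symmetric in $w$.

No denominator in $\Theta$ contains both $u+w_1$ and $u+w_2+w_3$. Hence the left side vanishes where these two forms do, that is, on the subspace $w_1=w_2+w_3$, $v=w_4$. So $\Psi'$ vanishes there, and one checks directly that $\Psi$ does too. The coefficient of $v^4$ in $\Psi$ is $3$. Subtracting a multiple of $\Psi$ from $\Psi'$, we obtain $G_2v^2+G_4$, with $G_2$ and $G_4$ symmetric forms in $w$ of degrees $2$ and $4$. They satisfy
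$$G_2\,w_l^2+G_4=0\quad\text{whenever } w_i=w_j+w_k,\qquad \{i,j,k,l\}=\{1,2,3,4\}.$$

On the plane $w=(x+y,\,x,\,y,\,2x+y)$ this holds for both $l=3$ and $l=4$, so $G_2$ vanishes on the plane. Write $G_2=\alpha e_1^2+\alpha' e_2$ in elementary symmetric functions. The points $(1,0,1,1)$ and $(0,1,-1,1)$ give $3\alpha+\alpha'=0$ and $\alpha=\alpha'$. Thus $G_2=0$. The quartic $G_4$ then vanishes on twelve hyperplanes, so $G_4=0$.

Hence $\Psi'$ is a constant multiple of $\Psi$. At $u=0$, $w=(1,2,3,4)$ we have $\Theta=1/2520$, so the left side equals $362880$. At the same point $v\,\Psi\prod_{i<j}(w_j-w_i)=10\cdot24192\cdot12$. The constant is therefore $1/8$.
\end{proof}

\end{document}
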